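\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{\partial_x}

\begin{document}

\title[Propagation of regularity for fifth order KdV]{A short proof of propagation of regularity for fifth order dispersive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segata and Smith showed that for the equation
\begin{equation*}
\partial_tu-\px^5u+c_1u^2\px u+c_2\px u\px^2u+c_3u\px^3u=0,
\end{equation*}
$H^l$ regularity of the data on one right half-line spreads at once to every right half-line. We derive their theorem from a single differential inequality, with no induction on $l$. The same argument yields persistence of one-sided decay.
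\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The subject of this note is the initial value problem (IVP)
\begin{equation}\label{IVP}
\begin{cases}
\partial_tu-\px^5u+c_1u^2\px u+c_2\px u\px^2u+c_3u\px^3u=0,\qquad x,t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
for a real-valued function $u$ and arbitrary real coefficients. The choice $(c_1,c_2,c_3)=(-30,20,10)$ gives the fifth order member of the KdV hierarchy.

Kato \cite{Ka} found that an energy estimate with an increasing weight gains one derivative locally for the KdV equation. By letting the weight travel, Isaza, Linares and Ponce \cite{ILP} proved that regularity of the data on a right half-line moves to the left with infinite speed. Their proof is inductive: the smoothing gained at one order pays for the errors at the next. The method has been carried over to quasilinear equations \cite{LPS} and, for nonlinearities $u^k\px u$, to fractional regularity and dispersion of any odd order \cite{GR}.

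For \eqref{IVP} there is a further obstacle. The energy identity for $\px^lu$ contains the integral of $\px u\,(\px^{l+1}u)^2$, which the energy does not control. Ponce \cite{Po} proved local well-posedness in $H^s(\R)$ for $s\ge4$. Kwon cancelled this integral by adding a cubic term to the energy and reached $s>5/2$.

\begin{TA}[Kwon \cite{Kw}]
Let $s>5/2$ and $r>0$. There are $T=T(r)>0$ and $M=M(r)$ such that, for $\|u_0\|_{H^s}\le r$, the IVP \eqref{IVP} has a unique solution $u\in C([0,T];H^s(\R))$ with $\px^3u\in L^1([0,T];L^\infty(\R))$, and
\begin{equation}\label{M}
\|u\|_{L^\infty_TH^s_x}+\|\px^3u\|_{L^1_TL^\infty_x}\le M.
\end{equation}
The map $u_0\mapsto u$ is continuous from this ball into $C([0,T];H^s(\R))$. If $u_0\in H^\infty(\R)$, then $u\in C^\infty([0,T];H^\infty(\R))$.
\end{TA}

See Theorem 1.1, Proposition 3.1 and Section 5 of \cite{Kw}, where the lower order term $u^2\px u$ is left out. The form above, for the full equation, is the local theory on which Segata and Smith base their results \cite[Theorem C and the end of Section 3]{SS}, and we start from the same point. For well-posedness in $H^2(\R)$, see \cite{GKK,KP}.

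Our purpose is to give a short proof of their main result \cite[Theorem 1]{SS}. We state it with an explicit bound.

\begin{theorem}\label{PROP}
Let $u_0\in H^s(\R)$, $s>5/2$, and let $u$ be the solution in Theorem A. Assume that $\px^lu_0\in L^2(x_0,\infty)$, where $l\in\mathbb Z^+$ and $x_0\in\R$. For $\nu\ge0$ put
\begin{equation*}
B=1+\nu^{\max\{l,2\}/2}+\|\px^lu_0\|_{L^2(x_0,\infty)}^2 .
\end{equation*}
Then, whenever $R>\epsilon>0$,
\begin{align}
\sup_{0\le t\le T}\int_{x_0+\epsilon-\nu t}^\infty(\px^mu)^2(x,t)\,dx&\le cB,\qquad m=0,1,\dots,l,\label{P1}\\
\int_0^T\int_{x_0+\epsilon-\nu t}^{x_0+R-\nu t}(\px^{l+2}u)^2(x,t)\,dxdt&\le\tilde cB,\label{P2}
\end{align}
with $c=c(l;\epsilon;T;\|u_0\|_{H^s})$ and $\tilde c=\tilde c(l;\epsilon;R;T;\|u_0\|_{H^s})$. Consequently $u(\cdot,t)\in H^l(x_1,\infty)$ for all $x_1\in\R$ and $0<t\le T$.
\end{theorem}

\begin{remark}
For $l\ge6$ the bound in \cite{SS} has degree $8(l-5)$ in $\nu$. Here the exponent is $l/2$.
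\end{remark}

The proof in \cite{SS} combines the induction of \cite{ILP} with Kwon's correction. It uses a nested family of specially built cutoffs and distinguishes the cases $l=1,\dots,6$ and $l\ge7$. We replace this by three observations, which handle all $l\ge2$ and all three nonlinear terms together.

First, we correct the unknown instead of the energy. The function $w=\px^lu+\kappa u\px^{l-2}u$ satisfies a linear equation with no loss of derivatives. By homogeneity only four monomials must be cancelled, and only two coefficients must be computed. Second, an increasing weight is a superposition of indicator functions of half-lines, so the remaining terms can be estimated without any weight. Third, if the derivative of the weight is a high power of a bump function, then the smoothing term absorbs all localization errors. This removes the induction.

The individual devices have precedents. Expanding $\int w^2\,dx$ recovers Kwon's corrected energy up to lower order terms, so the underlying cancellation is his. Changes of unknown of this kind are known as gauge transforms; see for instance \cite{CO}. Lemma \ref{ENERGY} is a variable coefficient form of Kato's identity; compare \cite{ILP5}. Interpolation with powers of a cutoff is familiar from higher order parabolic problems, as in \cite{KS}. Apart from Theorem A, we quote only the classical interpolation inequalities \eqref{INT} and \eqref{GN}.

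The decay results of \cite{SS} follow with little extra work. Summing over translates of the cutoff gives the first.

\begin{theorem}\label{DECAY}
Let $u$ be as in Theorem A, let $n\ge1$ and $l\ge0$ be integers, and assume that
$D=\sum_{m\le l}\int_0^\infty x^n(\px^mu_0)^2\,dx$ is finite. Then for each $\epsilon>0$
\begin{equation*}
\sup_{0\le t\le T}\sum_{m\le l}\int_\epsilon^\infty x^n(\px^mu)^2\,dx
+\sum_{m\le l+2}\int_0^T\!\!\int_\epsilon^\infty x^{n-1}(\px^mu)^2\,dxdt\le c(1+D),
\end{equation*}
with $c=c(n;l;\epsilon;T;\|u_0\|_{H^s})$.
\end{theorem}

Iterating as in \cite{SS}, one trades each power of $x$ for two derivatives. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{DIR}
Let $u$ be as in Theorem A, with $x^{n/2}u_0\in L^2(0,\infty)$ for some $n\in\mathbb Z^+$. Then for $0<\delta<T$, $a>0$ and $j=0,1,\dots,n$,
\begin{equation*}
\sup_{\delta\le t\le T}\int_{-a}^\infty(\px^{2j}u)^2(1+x_+)^{n-j}\,dx
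+\int_\delta^T\!\!\int_{-a}^b(\px^{2j+2}u)^2(1+x_+)^{n-j-1}\,dxdt\le c,
\end{equation*}
where $b=\infty$ if $j<n$ and $b=a$ if $j=n$. The constant depends on $n$, $\delta$, $a$, $T$, $\|u_0\|_{H^s}$ and $\|x^{n/2}u_0\|_{L^2(0,\infty)}$.
\end{theorem}

\begin{remark}
These statements depart from \cite[Theorems 2 and 3]{SS} at two points. The space-time integral in Theorem 2 is printed there with lower limit $x=0$. We read this as $\epsilon$, which is what the cutoffs used there provide. Theorem 3 is stated there for odd orders as well, but that case fails as printed; see Remark \ref{ODD}.
\end{remark}

Sections \ref{S:2} and \ref{S:3} contain the whole proof of Theorem \ref{PROP}. The two decay theorems are derived in Sections \ref{S:4} and \ref{S:5}.

\section{Construction of the Cutoff}\label{S:2}

Fix an integer $l\ge0$ and $R>\epsilon>0$, and let $K=(\epsilon/4,R+1)$. Take any $\eta\in C_0^\infty(K)$ with $0\le\eta\le1$ and $\eta=1$ on $[\epsilon/2,R]$, and set
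\begin{equation*}
\chi(x)=\int_{-\infty}^x\eta(y)^{4l+8}\,dy.
\end{equation*}
Then $\chi$ is bounded and nondecreasing, $\chi=0$ on $(-\infty,\epsilon/4]$, and $\chi\ge\epsilon/2$ on $[\epsilon,\infty)$. Each differentiation of $\chi'$ removes at most one factor $\eta$, so
\begin{equation}\label{CHI}
|\chi^{(j)}|\lesssim\eta^{4l+4},\qquad j=1,\dots,5.
\end{equation}
By Fubini's theorem, $\chi$ and its translates satisfy
\begin{equation}\label{FUBINI}
\int f^2\chi\,dx=\int\chi'(y)\,\|f\|_{L^2(y,\infty)}^2\,dy.
\end{equation}

\begin{lemma}\label{CONVEX}
For real $f\in C^\infty(\R)$ let
\begin{equation*}
S_k=S_k(f)=\sum_{j=0}^k\int_K(\px^jf)^2\eta^{4j}\,dx .
\end{equation*}
If $0\le i\le k<m$ and $\theta=(k-i)/(m-i)$, then $S_k\lesssim S_i^{1-\theta}S_m^\theta$, with a constant depending only on $m$ and $\eta$.
\end{lemma}

\begin{proof}
For $k\ge1$, integration by parts and the Cauchy--Schwarz inequality give
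\begin{align*}
\int(\px^kf)^2\eta^{4k}\,dx
&=-\int\eta^{2k-2}\px^{k-1}f\,\big(\eta^{2k+2}\px^{k+1}f+4k\eta^{2k+1}\eta'\px^kf\big)\,dx\\
&\lesssim(S_{k-1}S_{k+1})^{1/2}.
\end{align*}
Since $S_{k-1}\le S_{k+1}$, there is $C\ge1$ with $S_k^2\le CS_{k-1}S_{k+1}$ for $1\le k<m$. If $S_0=0$, all $S_k$ vanish. Otherwise the sequence $\log S_k+k^2\log C$, $0\le k\le m$, is convex, and the claim follows.
\end{proof}

\section{Proof of Theorem 1}\label{S:3}

By translation we take $x_0=0$. Until the last paragraph of this section, $u\in C^\infty([0,T];H^\infty(\R))$ is a solution satisfying \eqref{M}. Constants may depend on $c_1,c_2,c_3,s,l,\epsilon,R,T$ and $M$, but never on $\nu$ or $t$. Put $A(t)=1+\|\px^3u(t)\|_{L^\infty}$. From \eqref{M} and the Sobolev embedding,
\begin{equation}\label{LOW}
\|u(t)\|_{H^2}+\|u(t)\|_{W^{2,\infty}}\lesssim1,\qquad\int_0^TA\,dt\lesssim1.
\end{equation}

We use two classical inequalities on a half-line $J=(y,\infty)$; see \cite{Ni}. Their constants do not depend on $y$, by translation invariance. For $1\le j\le m$ and $\delta>0$,
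\begin{align}
\|f\|_{H^{m-1}(J)}&\le\delta\|\px^mf\|_{L^2(J)}+C_\delta\|f\|_{L^2(J)},\label{INT}\\
\|\px^jf\|_{L^{2m/j}(J)}&\lesssim\|f\|_{L^\infty(J)}^{1-j/m}\|f\|_{H^m(J)}^{j/m}.\label{GN}
\end{align}
H\"older's inequality and \eqref{GN} give Moser's product estimate, for scalar or vector-valued $f$:
\begin{equation}\label{MOSER}
\big\|\,|\px^{j_1}f|\cdots|\px^{j_p}f|\,\big\|_{L^2(J)}\lesssim\|f\|_{L^\infty(J)}^{p-1}\|f\|_{H^m(J)},\qquad m=j_1+\dots+j_p\ge0.
\end{equation}

For real constants $\alpha,\beta$, to be fixed in Lemma \ref{GOOD}, define the linear operator
\begin{equation*}
L=\partial_t-\px^5+c_3\Big(u\px^3+\frac32(\px u)\px^2\Big)+q\px,\qquad q=\alpha\px^2u+\beta u^2.
\end{equation*}
The factor $3/2$ is chosen so that the energy estimate for $L$ loses no derivative.

\begin{lemma}\label{ENERGY}
Let $v\in C^1([0,T];H^\infty(\R))$ be real and let $\nu\ge0$. With $\chi$ and $\eta$ evaluated at $x+\nu t$,
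\begin{align*}
\frac d{dt}\int v^2\chi\,dx+5\int(\px^2v)^2\chi'\,dx
&\le2\int v\,(Lv)\chi\,dx+CA\int v^2\chi\,dx\\
&\quad+C\int\big((1+\nu)v^2+(\px v)^2\big)\eta^{4l+4}\,dx.
\end{align*}
\end{lemma}

\begin{proof}
The Leibniz rule gives
\begin{gather*}
2v\px^2v=\px^2(v^2)-2(\px v)^2,\qquad 2v\px^3v=\px^3(v^2)-3\px\big((\px v)^2\big),\\
2v\px^5v=\px^5(v^2)-5\px^3\big((\px v)^2\big)+5\px\big((\px^2v)^2\big).
\end{gather*}
Hence
\begin{equation*}
2vLv=L(v^2)+\px\Big\{5\px^2\big((\px v)^2\big)-5(\px^2v)^2-3c_3u(\px v)^2\Big\}.
\end{equation*}
Multiply by $\chi$ and integrate by parts. The left side of the asserted inequality then equals
\begin{align*}
&2\int v\,(Lv)\chi\,dx+\int(\px v)^2\big(5\chi'''-3c_3u\chi'\big)\,dx\\
&\qquad+\int v^2\Big\{\nu\chi'-\chi^{(5)}+c_3\px^3(u\chi)-\frac32c_3\px^2(\chi\px u)+\px(q\chi)\Big\}\,dx.
\end{align*}
In the braces, the terms in which $\chi$ is not differentiated are $O(A\chi)$. All other coefficients of $v^2$ and $(\px v)^2$ contain a derivative of $\chi$ and no derivative of $u$ of order above two. They are bounded by \eqref{CHI} and \eqref{LOW}.
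\end{proof}

\begin{lemma}\label{GOOD}
Let $l\ge2$. There are $\kappa,\alpha,\beta$, depending only on $l,c_1,c_2,c_3$, such that
\begin{equation*}
w=\px^lu+\kappa u\px^{l-2}u
\end{equation*}
satisfies, at each time and on each half-line $J=(y,\infty)$, uniformly in $y$,
\begin{equation}\label{W}
\|u\|_{H^l(J)}\sim\|w\|_{L^2(J)}+\|u\|_{L^2(J)},\qquad
\|Lw\|_{L^2(J)}\lesssim A\|u\|_{H^l(J)}.
\end{equation}
\end{lemma}

\begin{proof}
For any $\kappa$ we have $\|w-\px^lu\|_{L^2(J)}\lesssim\|u\|_{H^{l-1}(J)}$, so the first assertion follows from \eqref{INT}.

Write the equation as $(\partial_t-\px^5)u=-F$. Then
\begin{equation}\label{WEQ}
(\partial_t-\px^5)w=-\px^lF-\kappa\sum_{j=1}^4\binom5j\px^ju\,\px^{l+3-j}u-\kappa\big(F\px^{l-2}u+u\px^{l-2}F\big).
\end{equation}
Thus $Lw$ is a linear combination of quadratic, cubic and quartic monomials in $u$ and its derivatives, carrying in total $l+3$, $l+1$ and $l-1$ derivatives respectively. Only four such monomials have a factor of order greater than $l$:
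\begin{equation*}
u\,\px^{l+3}u,\qquad\px u\,\px^{l+2}u,\qquad\px^2u\,\px^{l+1}u,\qquad u^2\px^{l+1}u.
\end{equation*}
The coefficient of the first in $Lw$ is $c_3-c_3=0$. The coefficient of the second is
\begin{equation*}
\Big(\frac32-l\Big)c_3-c_2-5\kappa,
\end{equation*}
with $10\kappa$ in place of $5\kappa$ if $l=2$, when the term $j=4$ of \eqref{WEQ} also contributes. Choose $\kappa$ to make it vanish. The coefficients of the last two are then $\alpha-\alpha_0$ and $\beta-\beta_0$, where $\alpha_0,\beta_0$ depend only on $l,c_1,c_2,c_3$. Take $\alpha=\alpha_0$ and $\beta=\beta_0$.

Every factor in $Lw$ now has order at most $l$. In a quadratic monomial both factors therefore have order at least $3$, and there is no such monomial if $l=2$. Estimate \eqref{MOSER} with $f=\px^3u$ and $m=l-3$ bounds its norm by $CA\|u\|_{H^l(J)}$. A cubic monomial has at least two differentiated factors. So each cubic or quartic monomial is a product of derivatives of components of $f=(u,\px u)$, of total order $l-1$. By \eqref{MOSER} and \eqref{LOW} its norm is at most $C\|u\|_{H^l(J)}$.
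\end{proof}

\begin{proof}[Proof of Theorem \ref{PROP}]
Let $l\ge2$. We continue to evaluate $\chi$ and $\eta$ at $x+\nu t$, and set
\begin{equation*}
E(t)=\int w^2\chi\,dx,\qquad S_k=S_k\big(u(\cdot-\nu t,t)\big).
\end{equation*}
Squaring \eqref{W} and integrating in $y$ by means of \eqref{FUBINI}, we obtain
\begin{equation}\label{BULK}
\sum_{m\le l}\int(\px^mu)^2\chi\,dx+A^{-2}\int(Lw)^2\chi\,dx\lesssim\int(w^2+u^2)\chi\,dx\lesssim E+1.
\end{equation}
By \eqref{LOW}, $|\px^jw-\px^{l+j}u|\lesssim\sum_{m\le l}|\px^mu|$ pointwise for $j=0,1,2$. Since $0\le\eta\le1$ and $\chi'=\eta^{4l+8}$, it follows that
\begin{equation}\label{EDGE}
\begin{gathered}
\int w^2\eta^{4l+4}\,dx\lesssim S_l,\qquad\int(\px w)^2\eta^{4l+4}\,dx\lesssim S_{l+1},\\
S_{l+2}\le2\int(\px^2w)^2\chi'\,dx+CS_{l+1}.
\end{gathered}
\end{equation}
Apply Lemma \ref{ENERGY} to $v=w$. The Cauchy--Schwarz inequality, \eqref{BULK} and \eqref{EDGE} give
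\begin{equation}\label{PRE}
E'+2S_{l+2}\le CA(E+1)+C(\nu S_l+S_{l+1}).
\end{equation}
Now $S_2\le\|u\|_{H^2}^2\lesssim1$, so Lemma \ref{CONVEX} with $i=2$ and $m=l+2$ yields
\begin{equation*}
S_l\lesssim S_{l+2}^{1-2/l},\qquad S_{l+1}\lesssim S_{l+2}^{1-1/l}.
\end{equation*}
By Young's inequality the last term of \eqref{PRE} is at most $S_{l+2}+C(1+\nu^{l/2})$. Therefore
\begin{equation*}
E'+S_{l+2}\le CA\,\big(E+1+\nu^{l/2}\big).
\end{equation*}
By \eqref{W} and \eqref{INT}, $E(0)\lesssim1+\|\px^lu_0\|_{L^2(0,\infty)}^2$. Gronwall's inequality and \eqref{LOW} now bound $\sup_tE+\int_0^TS_{l+2}\,dt$. Using \eqref{BULK}, together with $\chi\ge\epsilon/2$ on $[\epsilon,\infty)$ and $\eta=1$ on $[\epsilon,R]$, we conclude that
\begin{multline}\label{FINAL}
\sup_{0\le t\le T}\|u(t)\|_{H^l(\epsilon-\nu t,\infty)}^2+\int_0^T\|u(t)\|_{H^{l+2}(\epsilon-\nu t,R-\nu t)}^2\,dt\\
\lesssim1+\nu^{l/2}+\|\px^lu_0\|_{L^2(0,\infty)}^2.
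\end{multline}

It remains to remove the smoothness assumption. Take $0\le\rho\in C_0^\infty((-1,0))$ with $\int\rho=1$, and let $u_0^\mu=\mu^{-1}\rho(\cdot/\mu)*u_0$ for $\mu>0$. The value $u_0^\mu(x)$ is an average over points to the right of $x$. Hence this regularization increases neither $\|u_0\|_{H^s}$ nor $\|\px^lu_0\|_{L^2(0,\infty)}$. By Theorem A the corresponding solutions $u^\mu$ are smooth on $[0,T]$, satisfy \eqref{M}, and converge to $u$ in $C([0,T];H^s(\R))$ as $\mu\to0$. They obey \eqref{FINAL} uniformly in $\mu$. The $L^2$ norm on an open set is lower semicontinuous under convergence of distributions, so $u$ obeys \eqref{FINAL} too. For $l\ge2$ this proves \eqref{P2}, and the choice $R=2\epsilon$ gives \eqref{P1}. The case $l=1$ is contained in \eqref{FINAL} for $l=2$, because $\|\px^2u_0\|_{L^2}\le\|u_0\|_{H^s}$. The last assertion of the theorem follows by taking $\nu$ large.
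\end{proof}

\section{Proof of Theorem 2}\label{S:4}

The regularization above does not increase $D$, so we may again assume that $u$ is smooth. We may also assume $\epsilon\le1$. Take $R=2$ and $\nu=0$.

The equation gives
\begin{equation*}
Lu=\Big\{\Big(\alpha+\frac32c_3-c_2\Big)\px^2u+(\beta-c_1)u^2\Big\}\px u .
\end{equation*}
For $l=0$ put $w=u$, $\alpha=c_2-\frac32c_3$ and $\beta=c_1$, so that $Lw=0$. For $l=1$ put $w=\px u$, $\alpha=c_2$ and $\beta=c_1$, so that
\begin{equation*}
Lw=\Big\{\Big(\frac12c_3-c_2\Big)\px^3u-2c_1u\px u\Big\}\px u.
\end{equation*}
Thus \eqref{W}, \eqref{BULK} and \eqref{EDGE} hold for every $l\ge0$, and so does the bound $\|Lu\|_{L^2(J)}\lesssim\|u\|_{H^l(J)}$.

For $k=0,1,\dots$ let
\begin{equation*}
E_k=\int(w^2+u^2)\chi(x-k)\,dx,\qquad S_{j,k}=S_j\big(u(\cdot+k,t)\big).
\end{equation*}
Apply Lemma \ref{ENERGY} with the translated cutoff to both $w$ and $u$. The first inequality in \eqref{BULK}, the bound on $Lu$ and \eqref{EDGE} give, uniformly in $k$,
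\begin{equation*}
E_k'+2S_{l+2,k}\le CAE_k+CS_{l+1,k}.
\end{equation*}
By Lemma \ref{CONVEX} with $i=0$, the last term is at most $S_{l+2,k}+CS_{0,k}$. Moreover $S_{0,0}\lesssim1$, and $S_{0,k}\le\int_k^\infty u^2\,dx\lesssim E_{k-1}$ for $k\ge1$. Hence $\mathcal E_N=\sum_{k=0}^N(k+1)^{n-1}E_k$ satisfies
\begin{equation*}
\mathcal E_N'+\sum_{k=0}^N(k+1)^{n-1}S_{l+2,k}\le CA(\mathcal E_N+1),
\end{equation*}
where $C$ depends on $n$ but not on $N$. The weight $\sum_{k\ge0}(k+1)^{n-1}\chi(x-k)$ is $\lesssim x_+^n$ everywhere and $\gtrsim x^n$ for $x\ge\epsilon$. In particular $\mathcal E_N(0)\lesssim D$. The intervals $[k+\epsilon,k+2]$, on which $\eta(x-k)=1$, cover $[\epsilon,\infty)$. Applying Gronwall's inequality and letting $N\to\infty$ proves the theorem. \qed

\section{Proof of Theorem 3}\label{S:5}

As before, let $u$ be smooth. The preceding estimates use only \eqref{M}, so they may be started at any time in $[0,T)$ and translated in $x$. Put $h=\delta/(n+1)$. We construct times $t_j\in[0,jh]$, $0\le j\le n$, such that
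\begin{equation}\label{TJ}
\sum_{m\le2j}\int_j^\infty x^{n-j}(\px^mu)^2(x,t_j)\,dx\le c .
\end{equation}
The hypothesis gives this for $t_0=0$. Suppose it holds for some $j<n$. Use Theorem \ref{DECAY} with the origin moved to $(j,t_j)$, with $\epsilon=1$, and with $(2j,n-j)$ in place of $(l,n)$. We find
\begin{equation}\label{FAR}
\sup_{t_j\le t\le T}\int_{j+1}^\infty x^{n-j}(\px^{2j}u)^2\,dx
+\sum_{m\le2j+2}\int_{t_j}^T\!\!\int_{j+1}^\infty x^{n-j-1}(\px^mu)^2\,dxdt\le c.
\end{equation}
Averaging over $[t_j,t_j+h]$ in the second term produces $t_{j+1}$.

For each $j\le n$, \eqref{TJ} and \eqref{M} allow us to apply \eqref{FINAL} from the origin $(j,t_j)$, with $l=\max\{2j,2\}$, $\epsilon=1$, $\nu=(a+n+1)/h$ and $R=\nu T+a+n+1$. Since $t-t_j\ge h$ for $t\ge\delta$,
\begin{equation*}
\sup_{\delta\le t\le T}\int_{-a}^\infty(\px^{2j}u)^2\,dx+\int_\delta^T\!\!\int_{-a}^{a+n+1}(\px^{2j+2}u)^2\,dxdt\le c.
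\end{equation*}
This settles $j=n$, and together with \eqref{FAR} it settles $j<n$. \qed

\begin{remark}\label{ODD}
The case $m=1$, $k=n=2$ of \cite[Theorem 3]{SS} would bound $\|x_+\px u(T)\|_2$ in terms of $\|u_0\|_{H^4}$ and $\|x_+u_0\|_2$. This fails for $c_1=c_2=c_3=0$. Take $0\ne\phi\in C_0^\infty(\R)$, $N$ large, and
\begin{equation*}
u_0(x)=N^{-4}\phi(x-10TN^4)\cos Nx.
\end{equation*}
Both norms of the data are comparable to $1$, and $\|\px u(T)\|_2\sim N^{-3}$. The operators $x-10TN^4+5t\px^4$ and $\px^4-N^4$ commute with $\partial_t-\px^5$. Conservation of the $L^2$ norm therefore gives $\|(x-5TN^4)\px u(T)\|_2\lesssim1$. So at least half of the $L^2$ mass of $\px u(T)$ lies in $x>TN^4$, and $\|x_+\px u(T)\|_2\gtrsim N$.
\end{remark}

\end{document}
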